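\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{MainTheorem}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spa}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nat}{\mathbf{Nat}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\Lo}{\mathrm{L}}
\newcommand{\Po}{\mathrm{P}}
\newcommand{\po}{\mathrm{p}}
\newcommand{\largewedge}{\mbox{\Large $\wedge$}}

\title[Natural operations on contact manifolds]{A short proof of the classification of natural operations on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics subject classification}: 53D10, 58A10}

\begin{document}

\begin{abstract}
Bernig has determined all natural linear operators between differential forms on contact manifolds. We give a short and elementary proof of his theorem. It needs no invariant theory, and all first order operators are handled by the Poincar\'e lemma.
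\end{abstract}

\maketitle

\section{Introduction}

Palais \cite{palais59} proved that, up to scalars, the identity and the exterior derivative are the only linear operators on differential forms which commute with all local diffeomorphisms. Non-linear versions can be found in \cite{kolar_michor_slovak, navarro_sancho}. On contact manifolds there are more natural operators, the best known being Rumin's second order differential \cite{rumin94}. The complete list is due to Bernig \cite{bernig17}, and the purpose of this paper is to derive it in a simpler way.

We begin with some notation. Let $(W,\varpi)$ be a real symplectic vector space of dimension $2n$ and put $\Lo\phi:=\phi\wedge\varpi$. For $i\leq n$, an element $\pi\in\largewedge^iW^*$ is primitive if $\Lo^{n-i+1}\pi=0$. By the Lefschetz decomposition \cite[Proposition 1.2.30]{huybrechts05}, for each $\phi\in\largewedge^aW^*$ there are unique primitive elements $\pi_i\in\largewedge^iW^*$ with
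\begin{displaymath}
\phi=\sum_{\substack{0\leq i\leq\min(a,2n-a)\\ i\equiv a \bmod 2}}\Lo^{\frac{a-i}{2}}\pi_i.
\end{displaymath}
Removing one factor $\Lo$ from the $i$-th summand gives linear maps
\begin{displaymath}
\po_{a,i}:\largewedge^aW^*\to\largewedge^{a-2}W^*,\quad \phi\mapsto\Lo^{\frac{a-i-2}{2}}\pi_i,
\end{displaymath}
indexed by the set
\begin{displaymath}
I_n(a):=\{i : 0\leq i\leq\min(a-2,2n-a),\ i\equiv a \bmod 2\}.
\end{displaymath}

Now let $(M,Q)$ be a contact manifold of dimension $2n+1$. Thus $Q$ is a hyperplane field, given locally as the kernel of a $1$-form $\alpha$ such that $\ed\alpha|_Q$ is symplectic. Applying the above in each fiber of $Q$, one obtains Bernig's operators
\begin{displaymath}
\Po_{a,i}:\Omega^a(M)\to\Omega^{a-1}(M),\quad \omega\mapsto\po_{a,i}(\omega|_Q)\wedge\alpha,\qquad i\in I_n(a).
\end{displaymath}
The formula makes sense because the product of a form with $\alpha$ depends only on the restriction of that form to $Q$.

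\begin{Definition}
A natural linear contact morphism $\Po:\Omega^a\to\Omega^b$ consists of linear maps $\Po:\Omega^a(M)\to\Omega^b(M)$, one for each contact manifold $M$ of dimension $2n+1$, such that $\Po\circ g^*=g^*\circ\Po$ for every local contactomorphism $g:M\to\tilde M$. We write $\Nat_{a,b}$ for the vector space of these morphisms.
\end{Definition}

No continuity is assumed.

\begin{MainTheorem}[Bernig \cite{bernig17}] \label{mainthm}
In every dimension $2n+1$ and for all $a,b\geq0$,
\begin{displaymath}
\Nat_{a,b}=\begin{cases}
\spa\{\Po_{a,i}\} & \text{ if } b=a-1,\\
\spa\{\id,\ \ed\circ\Po_{a,i},\ \Po_{a+1,j}\circ\ed\} & \text{ if } b=a,\\
\spa\{\ed,\ \ed\circ\Po_{a+1,j}\circ\ed\} & \text{ if } b=a+1,\\
0 & \text{ otherwise,}
\end{cases}
\end{displaymath}
where $i$ runs through $I_n(a)$ and $j$ through $I_n(a+1)$.
\end{MainTheorem}

The proof in \cite{bernig17}, which is the only earlier one we know of, starts from Peetre's theorem and then classifies the invariant symbols of every order. It lists candidates by means of the first fundamental theorem for the symplectic group and the Lefschetz $\mathfrak{sl}_2$-action. These are then examined in six cases for $a<2n$, and separately for $a=2n$ and $a=2n+1$.

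We avoid most of this classification by composing with $\ed$. If $b=a+1$, then $\Po\circ\ed$ and $\ed\circ\Po$ raise the degree by two, so they must vanish. If $b=a$, then $\Po\circ\ed$ falls under the previous case. Either way, after subtracting known operators one is left with a first order operator which kills closed forms, and such an operator factors through $\ed$. Only two spaces of symbols remain to be computed, and a single chain of inequalities yields both. Besides the Lefschetz decomposition, which is needed to state the theorem, we quote only Darboux' theorem and the Poincar\'e lemma.

Several ingredients come from earlier work.
\begin{enumerate}
\item From \cite{bernig17} we keep the use of principal symbols, the three subgroups in Lemma \ref{lemma_isotropy}, and the idea of testing a symbol on vectors fixed by a shear. Lemma \ref{lemma_naturality} also appears there. We include proofs of all that we use.
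\item Bounding the order by homotheties is a standard method, see \cite{kolar_michor_slovak}, and the gluing argument in Proposition \ref{prop_order} is the one behind Peetre's theorem \cite{peetre}. Evaluating an equivariant map at one point of a dense orbit is classical as well.
\item Composition with $\ed$ and the Poincar\'e lemma have served to shorten other classifications of invariant operators, see for instance \cite{boniver_et_al, grozman}.
\end{enumerate}

A closely related problem is to find the singular vectors in tensor modules over the Lie algebra of formal contact vector fields. They correspond to invariant differential operators between irreducible bundles. The answer was announced by Kostrikin \cite{kostrikin79} and proved by Bakalov-D'Andrea-Kac \cite{bakalov_dandrea_kac}. We make no use of these results.

\subsection{Plan of the paper}
Sections \ref{sec_naturality} and \ref{sec_isotropy} contain preliminaries, and Section \ref{sec_order} shows that an element of $\Nat_{a,b}$ has order at most $b-a+1$. In Section \ref{sec_symbols} we deduce Theorem \ref{mainthm} from two propositions, which are proved in Sections \ref{sec_horizontal} and \ref{sec_vanishing}.

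\section{Naturality of the operators $\Po_{a,i}$}
\label{sec_naturality}

\begin{Lemma} \label{lemma_naturality}
The operator $\Po_{a,i}$ does not depend on $\alpha$ and belongs to $\Nat_{a,a-1}$.
\end{Lemma}

\proof
Replacing $\alpha$ by $f\alpha$ multiplies $\ed\alpha|_Q$ by $f$. Hence it multiplies $\pi_i$ by $f^{-\frac{a-i}{2}}$ and $\po_{a,i}(\omega|_Q)$ by $f^{-1}$, and $\Po_{a,i}\omega$ is unchanged. Naturality follows, since a local contactomorphism pulls back contact forms to contact forms.
\endproof

In particular, all operators listed in Theorem \ref{mainthm} are natural.

\section{The isotropy group}
\label{sec_isotropy}

Let $W=\R^{2n}$ with $\varpi=\sum_i\ed x_i\wedge\ed y_i$. Our model is $V:=W\oplus\R$, with points $(v,z)$ and contact form
\begin{displaymath}
\alpha:=\ed z+\tfrac12\varpi(v,\ed v)=\ed z+\tfrac12\sum_{i=1}^n(x_i\,\ed y_i-y_i\,\ed x_i).
\end{displaymath}
We identify $T_0V$ with $V$, so that $\alpha_0=\ed z$, $Q_0=W$ and $\ed\alpha=\varpi$. By Darboux' theorem \cite[Theorem 2.5.1]{geiges_book}, each point of a contact manifold of dimension $2n+1$ is sent to $0\in V$ by some locally defined contactomorphism.

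Let $G\subset\mathrm{GL}(V)$ be the group of differentials at $0$ of germs of contactomorphisms fixing $0$.

\begin{Lemma} \label{lemma_isotropy}
The group $G$ contains
\begin{enumerate}
\item the symplectic group $\Sp(W)$, acting trivially on $z$;
\item the dilations $\delta_t(v,z):=(tv,t^2z)$, $t>0$;
\item the shears $g_w(v,z):=(v+zw,z)$, $w\in W$.
\end{enumerate}
\end{Lemma}

\proof
The group $\Sp(W)$ preserves $\alpha$, and $\delta_t^*\alpha=t^2\alpha$. Put $u:=1+\frac12\varpi(w,v)$. The map $(v,z)\mapsto u^{-1}(v+zw,z)$ has differential $g_w$ at $0$, and it pulls $\alpha$ back to
\begin{displaymath}
u^{-2}\left(u\,\ed z-z\,\ed u+\tfrac12\varpi(v+zw,\ed v+w\,\ed z)\right)=u^{-2}\alpha.
\end{displaymath}
\endproof

On the two summands of
\begin{equation} \label{eq_splitting}
\largewedge^kV^*=\largewedge^kW^*\oplus\left(\largewedge^{k-1}W^*\wedge\ed z\right),
\end{equation}
$\delta_t^*$ acts by $t^k$ and $t^{k+1}$ respectively. The shears act by
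\begin{equation} \label{eq_shear}
g_w^*=\id+N_w,\qquad N_w\phi:=\ed z\wedge i_w\phi.
\end{equation}
Wedge products of distinct covectors among $\ed x_i,\ed y_i,\ed z$ will be called monomials. We give $\largewedge^kV^*$ the standard Euclidean norm.

\section{A bound on the order}
\label{sec_order}

Let $\Po\in\Nat_{a,b}$. Since $\Po$ commutes with restriction to open subsets, the value $(\Po\omega)_p$ depends only on the germ of $\omega$ at $p$. We say that $\Po$ has order $\leq r$ if this value depends only on the $r$-jet of $\omega$ at $p$. For $r<0$ this means $\Po=0$. By Darboux' theorem, both a bound on the order and an identity between natural morphisms need only be checked at $0\in V$.

\begin{Proposition} \label{prop_order}
Every $\Po\in\Nat_{a,b}$ has order $\leq b-a+1$.
\end{Proposition}

\proof
Put $r:=b-a+1$. Suppose that $\omega\in\Omega^a(V)$ has vanishing $r$-jet at $0$ (no condition if $r<0$), but $(\Po\omega)_0\neq0$. As $t\to0$, each coefficient $f$ of $\omega$ satisfies $f\circ\delta_t=O(t^{r+1})$, locally uniformly with all derivatives. Hence $\delta_t^*\omega=O(t^{b+2})$ in the same sense. By naturality and \eqref{eq_splitting}, the forms $\omega_t:=t^{-b-3/2}\delta_t^*\omega$ therefore satisfy
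\begin{displaymath}
\omega_t\to0\ \text{ in } C^\infty,\qquad |(\Po\omega_t)_0|\geq t^{-1/2}|(\Po\omega)_0|\to\infty.
\end{displaymath}

Take disjoint open balls $B_1,B_2,\ldots$ inside the unit ball of $V$, with centers $p_k$. For each $k$, pull $\omega_t$ back by a fixed Darboux chart sending $p_k$ to $0$, and multiply by a fixed cut-off function equal to $1$ near $p_k$. For small enough $t$, this gives a form $\eta_k$ supported in $B_k$ with
\begin{displaymath}
\|\eta_k\|_{C^k}\leq2^{-k},\qquad |(\Po\eta_k)_{p_k}|\geq k.
\end{displaymath}
The sum $\eta:=\sum_k\eta_k$ is smooth and agrees with $\eta_k$ on $B_k$. So the smooth form $\Po\eta$ is unbounded on the unit ball, which is absurd.
\endproof

\begin{Lemma} \label{lemma_factor}
If $\Po\in\Nat_{a,b}$ has order $\leq1$ and vanishes on closed forms, then $\Po=T\circ\ed$ for some $T\in\Nat_{a+1,b}$ of order $\leq0$.
\end{Lemma}

\proof
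Work in a chart around $p$. If $(\ed\omega)_p=0$, then the first order Taylor polynomial of $\omega$ at $p$ is a closed form, and so $(\Po\omega)_p=0$. Moreover, every $(a+1)$-form with constant coefficients is exact. Hence $T_p((\ed\omega)_p):=(\Po\omega)_p$ defines a linear map on all of $\largewedge^{a+1}T_p^*M$. The resulting bundle map $T$ is smooth, because it sends forms with constant coefficients to smooth forms. It is natural because $\Po$ and $\ed$ are.
\endproof

\section{Principal symbols}
\label{sec_symbols}

Let $\Po\in\Nat_{a,b}$ have order $\leq r$, where $r\geq0$. Its symbol of degree $r$ is the homogeneous polynomial map
\begin{displaymath}
\sigma:V^*\to\Hom(\largewedge^aV^*,\largewedge^bV^*),\qquad \sigma(\xi)\phi:=\frac{1}{r!}\left(\Po(f^r\omega)\right)_0.
\end{displaymath}
Here $f$ is any function with $f(0)=0$ and $\ed f_0=\xi$, and $\omega$ is any form with $\omega_0=\phi$. If $\sigma=0$, then $\Po$ has order $\leq r-1$, since $r$-th powers of linear functions span the homogeneous polynomials of degree $r$. Naturality gives
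\begin{equation} \label{eq_equivariance}
g^*(\sigma(\xi)\phi)=\sigma(g^*\xi)\,g^*\phi,\qquad g\in G.
\end{equation}

For a finite-dimensional vector space $E$ and a linear map $T:\largewedge^pE\to\largewedge^qE$, put
\begin{displaymath}
\widehat T(\xi)\phi:=\xi\wedge T(\xi\wedge\phi),\qquad \xi\in E,\ \phi\in\largewedge^{p-1}E.
\end{displaymath}
If $T$ is a natural morphism of order $\leq0$, then the symbol of degree $2$ of $\ed\circ T\circ\ed$ is $\widehat{T_0}$, as one sees by taking $f$ linear and $\omega$ constant.

\begin{Lemma} \label{lemma_division}
Let $T:\largewedge^pE\to\largewedge^qE$ be linear with $\widehat T=0$. If $q<p$, then $T=0$. If $q=p$, then $T$ is a multiple of the identity.
\end{Lemma}

\proof
Let $\xi_1,\ldots,\xi_p$ be linearly independent. The wedge product of $T(\xi_1\wedge\dots\wedge\xi_p)$ with each $\xi_k$ vanishes, so this element is divisible by $\xi_1\wedge\dots\wedge\xi_p$. For $q<p$ it must be zero. For $q=p$ we find that every non-zero decomposable element is an eigenvector of $T$. Two basis monomials which differ in just one factor have a decomposable sum, and hence the same eigenvalue. Thus all basis monomials have the same eigenvalue.
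\endproof

The proofs of the next two propositions occupy Sections \ref{sec_horizontal} and \ref{sec_vanishing}.

\begin{Proposition} \label{prop_top_symbols}
\begin{enumerate}
\item The symbol of degree $0$ of any $\Po\in\Nat_{a,a-1}$ is a linear combination of those of the operators $\Po_{a,i}$.
\item The symbol of degree $2$ of any $\Po\in\Nat_{a,a+1}$ is a linear combination of those of the operators $\ed\circ\Po_{a+1,j}\circ\ed$.
\end{enumerate}
\end{Proposition}

\begin{Proposition} \label{prop_vanishing}
If $b\geq a+2$, then $\Nat_{a,b}=0$.
\end{Proposition}

\proof[Proof of Theorem \ref{mainthm}]
Let $\Po\in\Nat_{a,b}$, and recall that its order is at most $b-a+1$. This settles the case $b\leq a-2$ and, together with Proposition \ref{prop_top_symbols}(1), the case $b=a-1$. The case $b\geq a+2$ is Proposition \ref{prop_vanishing}.

{\bf Case $b=a+1$.} By Proposition \ref{prop_top_symbols}(2), after subtracting a combination of the $\ed\circ\Po_{a+1,j}\circ\ed$ we may assume that $\Po$ has order $\leq1$. Moreover, $\Po$ vanishes on closed forms. For $a\geq1$ this follows from the Poincar\'e lemma, since $\Po\circ\ed\in\Nat_{a-1,a+1}=0$. For $a=0$ it holds because the covector $(\Po1)_0$ is fixed by the dilations and is therefore zero.

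Write $\Po=T\circ\ed$ as in Lemma \ref{lemma_factor}. Since $\ed\circ T\circ\ed\in\Nat_{a,a+2}=0$, we have $\widehat{T_0}=0$. By Lemma \ref{lemma_division}, $T_0$ is a scalar, so $\Po$ is a multiple of $\ed$.

{\bf Case $b=a$.} If $a\geq1$, the previous case applied to $\Po\circ\ed$ gives constants $c,c_i$ with
\begin{displaymath}
\Po\circ\ed=\Big(c\,\id+\sum_ic_i\,\ed\circ\Po_{a,i}\Big)\circ\ed.
\end{displaymath}
If $a=0$, then $\Po1$ equals the constant $c:=(\Po1)_0$ on every $M$, by Darboux' theorem. In both cases $\Po-c\,\id-\sum_ic_i\,\ed\circ\Po_{a,i}$ vanishes on closed forms and has order $\leq1$. By Lemma \ref{lemma_factor} it equals $T\circ\ed$ with $T\in\Nat_{a+1,a}=\spa\{\Po_{a+1,j}\}$.
\endproof

\section{Horizontal symbols}
\label{sec_horizontal}

Let $S_n^r(p,q)$ be the space of homogeneous polynomial maps
\begin{displaymath}
\tau:W^*\to\Hom(\largewedge^pW^*,\largewedge^qW^*)
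\end{displaymath}
of degree $r$ which satisfy \eqref{eq_equivariance} for all $g\in\Sp(W)$, and let $s_n^r(p,q)$ be its dimension. In particular, $S^0_n(p,q)$ consists of the equivariant linear maps $\largewedge^pW^*\to\largewedge^qW^*$. Exterior powers of negative degree are zero, and we set $s_n^r:=0$ for $n<0$.

\begin{Lemma} \label{lemma_one_covector}
We have $s_n^r(p,q)=0$ for $r>2$, and
\begin{displaymath}
s_n^2(p,q)\leq s_{n-1}^0(p-1,q-1).
\end{displaymath}
\end{Lemma}

\proof
We may assume $n\geq1$. As $\Sp(W)$ is transitive on $W^*\setminus\{0\}$, an element $\tau\in S^r_n(p,q)$ is determined by $A:=\tau(\ed x_1)$. Let $U\subset W$ be the symplectic subspace $x_1=y_1=0$. Let $g\in\Sp(W)$ multiply $x_1$ by $2$ and $y_1$ by $\frac12$ and fix $U$ pointwise. The eigenvalues of $g^*$ on $\largewedge^*W^*$ are $\frac12,1,2$. The eigenspace for $\frac12$ is $\ed y_1\wedge\largewedge^*U^*$, and that for $2$ is $\ed x_1\wedge\largewedge^*U^*$.

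By \eqref{eq_equivariance}, $g^*A=2^rAg^*$, so $A$ multiplies eigenvalues by $2^r$. Hence $A=0$ if $r>2$. If $r=2$, then $A$ kills the eigenspaces for $1$ and $2$, and
\begin{displaymath}
A(\ed y_1\wedge\psi)=\ed x_1\wedge C\psi
\end{displaymath}
for a linear map $C:\largewedge^{p-1}U^*\to\largewedge^{q-1}U^*$. This map determines $\tau$. It commutes with $\Sp(U)$, because $\Sp(U)$ fixes $\ed x_1$ and $\ed y_1$.
\endproof

\begin{Lemma} \label{lemma_bases}
The maps $\po_{a,i}$, $i\in I_n(a)$, form a basis of $S_n^0(a,a-2)$, and the maps $\widehat{\po_{a,i}}$ form a basis of $S_n^2(a-1,a-1)$.
\end{Lemma}

\proof
The $\po_{a,i}$ are equivariant. They are linearly independent, since $\po_{a,i}$ is the only one among them which does not kill $\Lo^{\frac{a-i}{2}}(\ed x_1\wedge\dots\wedge\ed x_i)$. The assignment $T\mapsto\widehat T$ sends $S^0_n(p,q)$ to $S^2_n(p-1,q+1)$. By Lemma \ref{lemma_division} it is injective for $q<p$, and its kernel has dimension $\leq1$ for $q=p$. Together with Lemma \ref{lemma_one_covector} we get
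\begin{displaymath}
\#I_n(a)\leq s_n^0(a,a-2)\leq s_n^2(a-1,a-1)\leq s_{n-1}^0(a-2,a-2).
\end{displaymath}

It suffices to show that these four numbers are equal, which we do by induction on $n$. They all vanish unless $2\leq a\leq2n$, and this covers $n\leq0$. For $2\leq a\leq2n$, the same two steps continue the chain:
\begin{displaymath}
s_{n-1}^0(a-2,a-2)\leq1+s_{n-1}^2(a-3,a-1)\leq1+s_{n-2}^0(a-4,a-2).
\end{displaymath}
A symplectic form identifies each exterior power equivariantly with its dual. Transposition and the induction hypothesis thus give
\begin{displaymath}
s_{n-2}^0(a-4,a-2)=s_{n-2}^0(a-2,a-4)=\#I_{n-2}(a-2).
\end{displaymath}
Finally, $I_{n-2}(a-2)$ is $I_n(a)$ with its largest element removed. So the chain ends at $\#I_n(a)$, where it began.
\endproof

\proof[Proof of Proposition \ref{prop_top_symbols}]
In both parts the symbol $\sigma$ has degree $r=b-a+1$, so \eqref{eq_equivariance} yields
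\begin{displaymath}
t^{-b-1}\delta_t^*(\sigma(\xi)\phi)=\sigma(t^{-1}\delta_t^*\xi)(t^{-a}\delta_t^*\phi).
\end{displaymath}
Write $\sigma(\xi)\phi=\psi'+\psi''\wedge\ed z$ as in \eqref{eq_splitting}. The left hand side equals $t^{-1}\psi'+\psi''\wedge\ed z$, and the right hand side tends to $\sigma(\xi|_W)(\phi|_W)$ as $t\to0$. Hence $\psi'=0$ and
\begin{displaymath}
\sigma(\xi)\phi=\tau(\xi|_W)(\phi|_W)\wedge\ed z\qquad\text{for some }\tau\in S_n^r(a,b-1).
\end{displaymath}
For the operator $\Po_{a,i}$ one has $\tau=\po_{a,i}$, and for $\ed\circ\Po_{a+1,j}\circ\ed$ one has $\tau=\widehat{\po_{a+1,j}}$. By Lemma \ref{lemma_bases}, these maps span $S^0_n(a,a-2)$ and $S^2_n(a,a)$ respectively.
\endproof

\section{Operators raising the degree by at least two}
\label{sec_vanishing}

\proof[Proof of Proposition \ref{prop_vanishing}]
Suppose that $0\neq\Po\in\Nat_{a,b}$ with $b\geq a+2$. Then $b\leq2n+1$, so $n\geq1$ and $a\leq2n-1$. Let $r\geq0$ be the exact order of $\Po$ and $\sigma\neq0$ its symbol of degree $r$. By Lemma \ref{lemma_isotropy} and \eqref{eq_shear}, the $G$-orbit of $\ed x_1$ contains every $\xi\in V^*$ with $\xi|_W\neq0$, and is therefore dense. To reach a contradiction, it is thus enough to show that $A:=\sigma(\ed x_1)$ vanishes.

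With respect to \eqref{eq_splitting}, the restriction $\sigma|_{W^*}$ consists of four blocks, each lying in some $S_n^r(p,q)$. If $r>2$, then $A=0$ by Lemma \ref{lemma_one_covector}. So let $r\leq2$. Let $\mathcal B$ be the set of the $2n-1$ standard basis vectors of $W$ other than $\partial/\partial x_1$. For $w\in\mathcal B$ the shear $g_w$ fixes $\ed x_1$, and hence $AN_w=N_wA$.

First let $\phi\in\largewedge^aW^*$ be a monomial. Since $\delta_t^*A\phi=t^{a+r}A\phi$ and $a+r<b+1$, we have $A\phi\in\largewedge^bW^*$. If $w\in\mathcal B$ and $i_w\phi=0$, then $N_wA\phi=AN_w\phi=0$, that is, $i_wA\phi=0$. Thus $A\phi$ involves only $\ed x_1$ and the $a$ factors of $\phi$. Its degree exceeds $a+1$, so $A\phi=0$.

Up to sign, the remaining monomials are $\ed z\wedge\psi$ with $\psi\in\largewedge^{a-1}W^*$ a monomial. As $a-1<2n-1$, there is $w\in\mathcal B$ with $i_w\psi=0$. If $w^*$ is the corresponding basis covector, then $\ed z\wedge\psi=N_w(w^*\wedge\psi)$, and
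\begin{displaymath}
A(\ed z\wedge\psi)=N_wA(w^*\wedge\psi)=0
\end{displaymath}
by the preceding paragraph. Hence $A=0$.
\endproof

\end{document}
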